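# Quasi-Polynomial Monte Carlo Search in Simultaneous Move Games with a Prior Policy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider search in zero-sum games with simultaneous moves and chance, given a simulator and a prior policy. Suppose that in every subgame the prior is within $K$ nats of an optimal strategy, in Kullback–Leibler divergence summed along the play. We prove that nested rollouts then play a subgame perfect $\epsilon$-Nash equilibrium with $\exp(O(K\log^3(bD/\epsilon)))$ simulator calls per move, where $D$ is the depth and $b$ is the number of actions. The bound does not depend on the number of states, and the opponent is unrestricted. Search is thus exponential in the error of the prior, but only quasi-polynomial in the depth. Both features are necessary: the exponent must grow linearly in $K$, and $\exp(\Omega(\log^2(D/\epsilon)))$ calls can be needed even for constant $K$.

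## 1 Introduction

In a simultaneous move game, both players choose an action at once and then observe the outcome. Goofspiel and many pursuit-evasion games have this form. Optimal play in these games generally requires randomization. Their trees quickly become too large for backward induction, so programs rely on Monte Carlo search [1]. The basic theoretical question is how many simulations such a search needs.

Lisý et al. [2] gave the first convergence analysis of Monte Carlo tree search in this class and named finite-time bounds as a next goal. Kovařík and Lisý [3] refined that analysis. The known finite-time guarantees grow with the number of states [4] or exponentially with the depth [5]. SmoothCruiser [6] is polynomial in $1/\epsilon$ for regularized turn-based games, but it treats the discount factor and the temperature as constants. Without side information, exponential growth in the depth is unavoidable [7].

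Modern programs do have side information, in the form of a learned policy that guides the search [8, 9, 10, 11]. Guarantees for guided search are known for a single agent with deterministic transitions. For example, the cost of Levin tree search is bounded by the length of a solution divided by its prior probability [12]; see [13, 14] for sampling with approximate value functions. These arguments do not carry over to our setting. An equilibrium may mix in every state, so even a perfect prior need not prune anything. Moreover, the opponent can steer the play to wherever the search is least accurate. We know of no comparable guarantee for simultaneous move games.

We give such a guarantee. Let $K$ bound the divergence of an optimal strategy from the prior in every subgame. Our main result, Theorem 4.10, states that $\exp(O(K\log^3(bD/\epsilon)))$ simulator calls per move suffice to play a subgame perfect $\epsilon$-Nash equilibrium. The cost is quasi-polynomial whenever $K$ is polylogarithmic. With no assumption on the prior, a cost polynomial in $D$ suffices to compete with all strategies of bounded divergence against all opponents of bounded divergence (Theorem 4.8). In Section 5 we show that the main bound can be made neither subexponential in $K$ nor polynomial in $D/\epsilon$.

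The algorithm is assembled from known parts. Nested rollouts are a standard search method [15], and nested simulation gives bounds polynomial in the horizon for optimal stopping [16]. One level of our nesting is a step of the policy iteration of Pollatschek and Avi-Itzhak [17]. This is Newton's method, and its regularized form converges quadratically near the solution [18, 19]. We follow a path of solutions by Newton steps, as interior point methods do [20]. Our norm is a discrete relative of the BMO norm for martingales [21], and the schedule of Section 3.1 parallels Tevzadze's splitting of the terminal condition in quadratic backward equations [22]. The new ingredients are a region of convergence for the Newton step that does not depend on the depth, and a path that halves the error of an arbitrary estimate in $O(K\log D)$ steps.

## 2 Definitions and background

A game is a tree with countably many states, either inner or terminal. In an inner state $h$ the players choose actions $i$ and $j$ from sets of size at most $b$. We call $s=(h,i,j)$ a *move*. The next state is drawn from a distribution $\mathcal T(s)$. Every play has at most $D$ moves and ends in a terminal state $z$ with utility $u(z)\in[0,1]$. Player 1 maximizes this utility and player 2 minimizes it. We assume $b,D\ge2$.

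States record the history, and a strategy assigns a mixed action to each inner state. We write $v^h$ for the value of the subgame at $h$, and $Q^*(s)=\mathbb E_{h\sim\mathcal T(s)}v^h$. For a function $Q$ on moves, $Q(h)$ is the matrix $(Q(h,i,j))_{ij}$. Thus $v^h$ is the value of the matrix game $Q^*(h)$.

Let $u^h(\sigma_1,br)$ be the expected utility that $\sigma_1$ guarantees from $h$ against every opponent, and define $u^h(br,\sigma_2)$ symmetrically. A pair of strategies is a *subgame perfect $\epsilon$-Nash equilibrium* if no unilateral deviation gains more than $\epsilon$ in any subgame.

A *prior* gives mixed actions $p^h$ and $q^h$ of full support for the two players in each inner state. A *simulator call* takes a move $s$ and returns a sample from $\mathcal T(s)$, together with its actions and prior, or its utility. The *cost* of an algorithm is its number of simulator calls.

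The *divergence* of a strategy of player 1 in the subgame at $h$ is
$$\operatorname{div}^h(\sigma_1)=\sup_{\sigma_2}\ \mathbb E^h_{\sigma_1,\sigma_2}\sum_t \mathrm{KL}\big(\sigma_1(h_t)\,\|\,p^{h_t}\big),$$
where $h_t$ runs over the inner states of the play. The definition for player 2 is symmetric. We omit $h$ when it is the root.

**Definition 2.1.** Let $K\ge1$. The prior is *$(K,\epsilon)$-close* if for every state $h$ there are strategies $\sigma_1,\sigma_2$ with $\operatorname{div}^h(\sigma_1),\operatorname{div}^h(\sigma_2)\le K$ and
$$u^h(\sigma_1,br)\ge v^h-\epsilon,\qquad u^h(br,\sigma_2)\le v^h+\epsilon .$$

So $K$ bounds the total excess cross-entropy of the prior as a predictor of near-optimal play. A close prior may itself play badly. For instance, it may find the only winning line with probability $e^{-K}$. The uniform prior is $(D\ln b,0)$-close in every game, so we may assume $K\le D\ln b$.

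For a temperature $\tau>0$ and priors $p,q$, the *regularized value* of a matrix $M$ is
$$F(M)=\max_x\min_y\ \big[xMy-\tau\mathrm{KL}(x\|p)+\tau\mathrm{KL}(y\|q)\big].$$
It is 1-Lipschitz in the maximum norm. The unique saddle point $(x,y)$ is the *regularized equilibrium*, a quantal response equilibrium [23]. It satisfies
$$x_i\propto p_i\,e^{(My)_i/\tau},\qquad y_j\propto q_j\,e^{-(xM)_j/\tau}.\tag{1}$$
Substituting (1) shows that for all mixed actions $x',y'$,
$$\begin{aligned}x'My-\tau\mathrm{KL}(x'\|p)+\tau\mathrm{KL}(y\|q)&=F(M)-\tau\mathrm{KL}(x'\|x),\\ xMy'-\tau\mathrm{KL}(x\|p)+\tau\mathrm{KL}(y'\|q)&=F(M)+\tau\mathrm{KL}(y'\|y).\end{aligned}\tag{2}$$
In a state $h$ we always use the priors $p^h,q^h$. Solving a known matrix game needs no simulator calls, and we treat it as an exact operation.

## 3 Simultaneous move nested rollout search

The search estimates $Q^*$ at levels $\ell=0,\dots,L$. Level 0 is a given function $Q_0$. Each level $\ell\ge1$ has four parameters: a temperature $\tau$, a stopping probability $\theta$, a scale $\lambda$ for the utilities, and a fallback level $\ell^-<\ell$.

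Level $\ell$ averages $m$ rollouts in which both players follow the regularized equilibria of level $\ell-1$. A rollout that stops early uses the estimate of the fallback level. Estimates are computed on demand and stored in a table.

```
Est(ℓ, s)
 1  if ℓ = 0 then return Q_0(s)
 2  if (ℓ, s) is in the table then return the stored number
 3  (τ, θ, λ, ℓ⁻) ← parameters of level ℓ
 4  for k = 1, …, m do
 5      R_k ← 0;  s' ← s
 6      loop
 7          with probability θ: { R_k ← R_k + Est(ℓ⁻, s');  break }
 8          draw h from T(s')                        // simulator call
 9          if h is terminal: { R_k ← R_k + λ·u(h);  break }
10          M_ij ← Est(ℓ−1, (h,i,j)) for all i, j
11          (x, y) ← regularized equilibrium of M
12          R_k ← R_k − τ·KL(x‖p^h) + τ·KL(y‖q^h)
13          draw i from x and j from y;  s' ← (h,i,j)
14  store and return (R_1 + … + R_m)/m
```
**Algorithm 1:** Nested rollout search.

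The cost is exponential in $L$, so the task is to choose a schedule of parameters with few levels. We use two schedules. Throughout, $c=1/1000$.

### 3.1 Growing stakes

Fix $\tau\in(0,1]$. Put $Q_0=0$ and $L=\lceil 1/(c\tau)\rceil$. Level $\ell$ uses $\theta=0$ and $\lambda=\ell/L$. This schedule approximates the equilibrium of the game regularized at temperature $\tau$.

### 3.2 Growing lookahead

This schedule takes $K$, a target accuracy $\epsilon$, and a function $Q_0$ with $|Q_0-Q^*|\le\delta_0$ everywhere, where $\epsilon<\delta_0\le1/2$. One can always take $Q_0=\delta_0=1/2$.

There is one *phase* for each $\delta=\delta_0,\delta_0/2,\delta_0/4,\dots$ that exceeds $\epsilon$. All levels of a phase use $\lambda=1$ and $\tau=\delta/(8K)$. Their fallback is the last level before the phase. The stopping probability runs through
$$\theta=(1+\rho)^{-1},\ (1+\rho)^{-2},\ \dots,\qquad\text{where }\rho=\frac{c}{12K},$$
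and the phase ends with the first level that has $\theta\le1/(16D)$. A phase therefore has $O(K\log D)$ levels.

## 4 Formal analysis

A small error in the maximum norm is too weak an invariant, because a rollout can collect it $D$ times. We instead bound the Bellman residual summed along a rollout, and we show that one level squares this sum. We begin with matrix games, continue with a single level, and then follow the two schedules. All proofs are in the appendix.

### 4.1 Notation and definitions

All functions on moves are bounded, and $\|\cdot\|$ is the supremum norm. Fix $\tau,\theta,\lambda$ and a fallback function $W$. For a function $Q$, put $G_Q(h)=F(Q(h))$ in inner states and $G_Q(z)=\lambda u(z)$ in terminal states. Define
$$(\Phi Q)(s)=\mathbb E_{h\sim\mathcal T(s)}G_Q(h),\qquad BQ=\theta W+(1-\theta)\Phi Q .$$
Both operators are 1-Lipschitz. By backward induction, $B$ has a unique fixed point $V$.

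Let $(x^h,y^h)$ be the regularized equilibrium of $Q(h)$. The moves of a rollout guided by $Q$ form a Markov chain with the substochastic kernel
$$(P_Qf)(s)=(1-\theta)\,\mathbb E_{h\sim\mathcal T(s)}\big[\mathbf 1\{h\text{ inner}\}\,x^hf(h)y^h\big],$$
and $P_Q^D=0$. Let $Q^+(s)$ be the expected return $R_k$ when line 10 uses $Q$ and line 7 uses $W$. The term added in line 12 equals $F(Q(h))-x^hQ(h)y^h$. Hence
$$Q^+=BQ+P_Q(Q^+-Q).\tag{3}$$

**Definition 4.1.** The *rollout norm* of $f$ and the *decrement* of $Q$ are
$$N_Q(f)=\Big\|\sum_{t\ge0}P_Q^t|f|\Big\|,\qquad \nu(Q)=\frac{N_Q(BQ-Q)}{\tau}.$$

Note that $\|f\|\le N_Q(f)\le D\|f\|$.

### 4.2 Regularized matrix games

**Lemma 4.2.** *Let $M,Y$ be matrices with $|Y_{ij}|\le\tau/2$. Let $(x,y)$ and $(x',y')$ be the regularized equilibria of $M$ and $M+Y$. Let $\operatorname{Var}(Y)$ be the variance of $Y_{ij}$ for independent $i\sim x$ and $j\sim y$. Then*
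$$|F(M+Y)-F(M)-xYy|\le\frac{\operatorname{Var}(Y)}{\tau},\qquad \mathrm{KL}(x\|x')+\mathrm{KL}(y\|y')\le\frac{\operatorname{Var}(Y)}{\tau^2}.$$

The bounds do not depend on the magnitude of the entries of $M$. They involve only a variance, and variances telescope along a rollout.

### 4.3 Rollouts with bounded error

**Lemma 4.3.** *Suppose that $\|Q'-Q^+\|\le\xi\tau/(2D)$ and $\nu(Q)+\xi\le1/4$. Then*
$$\|Q'-Q\|\le(\nu(Q)+\xi)\tau\qquad\text{and}\qquad\nu(Q')\le20(\nu(Q)+\xi)^2+\xi .$$

The depth appears only in the tolerance for sampling error.

**Corollary 4.4.**

(a) *If $\nu(Q)\le4c$ and $\|Q'-Q^+\|\le c\tau/(4D)$, then $\nu(Q')\le c$.*

(b) *If $\nu(Q)\le c$, then $\|Q-V\|\le2c\tau$.*

**Definition 4.5.** A sequence $Q_0,\dots,Q_k$ is *accurate* for a schedule if $\|Q_\ell-Q_{\ell-1}^+\|\le c\tau/(4D)$ for $1\le\ell\le k$. Here $\tau$ and $Q_{\ell-1}^+$ refer to the parameters of level $\ell$, with $W=Q_{\ell^-}$.

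Sampling cannot be accurate at all of infinitely many moves. The next lemma shows that the search nevertheless behaves as if it were.

**Lemma 4.6.** *Suppose that all accurate sequences for a schedule take values in $[-1,2]$. Let $\tau_{\min}$ be the smallest temperature and let $\alpha\in(0,1)$. For some $m$ polynomial in $b,D,L,1/\tau_{\min}$ and $1/\alpha$, there is a random accurate sequence $Q_0,\dots,Q_L$ with the following property. In any adaptive series of at most $Db^2$ calls $\mathrm{Est}(L,s)$, with probability at least $1-\alpha$ every call returns $Q_L(s)$. The total cost is at most $(2mDb^2)^{L+1}$.*

### 4.4 Extensive-form games with simultaneous moves

First we compare the fixed point $V$ with the original game.

**Lemma 4.7.** *Let $\lambda=1$ and $\|W-Q^*\|\le\delta$. For every state $h$ and all strategies $\sigma_1,\sigma_2$,*
$$\begin{aligned}G_V(h)&\ge u^h(\sigma_1,br)-\tau\operatorname{div}^h(\sigma_1)-\delta\min(1,\theta D),\\ G_V(h)&\le u^h(br,\sigma_2)+\tau\operatorname{div}^h(\sigma_2)+\delta\min(1,\theta D).\end{aligned}$$

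With growing stakes, each change of $\lambda$ adds at most $c$ to the decrement, and the next level removes it. This gives a guarantee for an arbitrary prior.

**Theorem 4.8.** *Take any game, any prior and any $\tau\in(0,1]$. Let player 1 use growing stakes with one table for the whole match. In each state $h$, he plays his part of the regularized equilibrium of the matrix $(\mathrm{Est}(L,(h,i,j)))_{ij}$. For a suitable $m$ the match costs $(bD/\tau)^{O(1/\tau)}$, and for all $\sigma_1,\sigma_2$ his expected utility against $\sigma_2$ is at least*
$$u(\sigma_1,br)-\tau\big(\operatorname{div}(\sigma_1)+\operatorname{div}(\sigma_2)+1\big).$$

For fixed $\tau$ this cost is polynomial in the depth. Against an unrestricted opponent, however, the theorem needs $\tau=O(\epsilon/D)$, and the cost is exponential again. Growing lookahead reaches such temperatures with few levels.

**Lemma 4.9.** *Let the prior be $(K,\epsilon/8)$-close, and use growing lookahead with accuracy $\epsilon$. Then every accurate sequence takes values in $[-1,2]$, and at the end of the phase $\delta$ it is within $\delta/2$ of $Q^*$. In particular, $\|Q_L-Q^*\|\le\epsilon$.*

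The idea is that the previous estimate $W$ is the exact fixed point for $\theta=1$, however irregular its errors are. Lowering $\theta$ by the factor $1+\rho$ changes the residual by $O(\rho\theta\delta)$ per move, and a rollout lasts $O(1/\theta)$ moves on average. The total change is $O(\rho\delta)$, a small multiple of $\tau$.

**Theorem 4.10.** *Let $0<\epsilon\le1/4$, and use growing lookahead with $Q_0=1/2$ and a suitable $m$.*

(a) *If the prior is $(K,\epsilon/8)$-close, then for any inner state $h$ the search estimates all entries of $Q^*(h)$, and hence $v^h$, within $\epsilon$ with probability at least $1-\epsilon$. The cost is*
$$(bD/\epsilon)^{O(K\log D\,\log(1/\epsilon))}.$$

(b) *Suppose that the prior is $(K,\epsilon/(48D))$-close. In every state $h$, let each player run a fresh search with accuracy $\epsilon/(6D)$ and play an optimal strategy of the estimated matrix game, without regularization. The resulting strategies form a subgame perfect $\epsilon$-Nash equilibrium. The cost per move is*
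$$(bD/\epsilon)^{O(K\log D\,\log(D/\epsilon))}.$$

If a value function with error $\delta_0$ is available as $Q_0$, the factor $\log(1/\epsilon)$ in (a) becomes $\lceil\log_2(\delta_0/\epsilon)\rceil$. So the policy determines the length of a phase, and the value function determines the number of phases.

## 5 Worst-case analysis

The following bounds apply to every randomized algorithm that estimates the value within $\epsilon$ with probability at least $3/4$. They bound its expected cost in the worst game of a family.

### 5.1 Influence of the error of the prior

**Proposition 5.1.** *For all integers $k,d\ge1$ there is a family of games with $b=2$ and depth $kd$ in which the uniform prior is $(2k\ln2,0)$-close, and any accuracy $\epsilon<2^{-d}$ costs at least $2^{kd-1}$.*

This is the hidden leaf construction of [7]. It gives the bound $\exp(\Omega(K\log(1/\epsilon)))$, so the product $K\log(1/\epsilon)$ in Theorem 4.10(a) is necessary.

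### 5.2 Influence of the depth

One might still hope for polynomial cost when $K$ is constant. This is impossible.

**Theorem 5.2.** *For infinitely many $D$ there are $\epsilon=D^{-\Theta(1)}$ and a family of games with $b=2$ and depth $D$ in which the uniform prior is $(2,0)$-close, and accuracy $\epsilon$ costs $\exp(\Omega(\log^2(D/\epsilon)))$.*

The construction uses simultaneous moves. The players repeat matching pennies while a hidden counter slightly biases both of them. The value depends on the product of the two biases. No single round reveals much about the sign of this product, but the rounds together shift the value noticeably. We nest this game logarithmically many times.

The same bound holds for playing. Add a first move in which player 1 may take a sure utility halfway between the two possible values. The uniform prior is then $(3,0)$-close. An $(\epsilon/3)$-optimal strategy must make this choice correctly with probability at least $3/4$.

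## 6 Conclusion

A prior policy removes the exponential dependence of search on the depth of a simultaneous move game. What remains is exponential in the divergence of optimal play from the prior and quasi-polynomial in everything else. Both kinds of growth are unavoidable.

Our constants are large, and we make no claim about practical speed. The main theorem needs a known bound $K$ that holds in every subgame. For constant $K$ and $b$, the logarithm of the optimal cost is at least of order $\log^2(D/\epsilon)$ in the worst case and at most of order $\log^3(D/\epsilon)$. Closing this gap remains open, as does an extension to imperfect information.

## Appendix

We use the inequalities of Hoeffding and Pinsker, the chain rule for KL, and the entropy inequality
$$\mathbb E_{\mu'}f\le\mathrm{KL}(\mu'\|\mu)+\ln\mathbb E_\mu e^f.\tag{4}$$

**Proof of Lemma 4.2.** Let $V_1=\operatorname{Var}_{i\sim x}(Yy)_i$ and $V_2=\operatorname{Var}_{j\sim y}(xY)_j$. After centering, $(Yy)_i$ and $(xY)_j$ are projections of $Y_{ij}$ onto orthogonal subspaces. Hence $V_1+V_2\le\operatorname{Var}(Y)$.

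Both centered variables are at most $\tau$ in absolute value, and $e^t\le1+t+t^2$ for $|t|\le1$. So (4) gives, for all mixed actions $x'',y''$,
$$(x''-x)Yy\le\tau\mathrm{KL}(x''\|x)+\frac{V_1}\tau,\qquad xY(y-y'')\le\tau\mathrm{KL}(y''\|y)+\frac{V_2}\tau.\tag{5}$$
Let player 2 use $y$ in the game $M+Y$. By (2) and (5),
$$F(M+Y)\le F(M)+\max_{x''}\big[x''Yy-\tau\mathrm{KL}(x''\|x)\big]\le F(M)+xYy+V_1/\tau .$$
Letting player 1 use $x$ gives the lower bound $F(M)+xYy-V_2/\tau$ in the same way.

For the second claim, (1) yields
$$\begin{aligned}\tau[\mathrm{KL}(x'\|x)+\mathrm{KL}(x\|x')]&=(x'-x)\big[(M+Y)y'-My\big],\\ \tau[\mathrm{KL}(y'\|y)+\mathrm{KL}(y\|y')]&=-\big[x'(M+Y)-xM\big](y'-y).\end{aligned}$$
When we add these equations, the terms with $M$ cancel. The right side becomes $x'Yy-xYy'=(x'-x)Yy+xY(y-y')$. Apply (5) with $x''=x'$ and $y''=y'$, and subtract $\tau\mathrm{KL}(x'\|x)+\tau\mathrm{KL}(y'\|y)$ from both sides. ∎

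**Proof of Lemma 4.3.** Write $P=P_Q$, $r=BQ-Q$, $e=Q'-Q^+$ and $Y=Q'-Q$. Put $a=(\nu(Q)+\xi)\tau\le\tau/4$. By (3),
$$g:=Y-PY=r+e-Pe .$$
So $N_Q(g)\le\tau\nu(Q)+2D\|e\|\le a$. Since $Y=\sum_tP^tg$, we get $\|Y\|\le a$, which is the first claim.

*Total variance.* Define
$$\omega(s)=(1-\theta)\,\mathbb E_{h\sim\mathcal T(s)}\big[\mathbf 1\{h\text{ inner}\}\operatorname{Var}(Y(h))\big],$$
where the variance is taken under the regularized equilibrium of $Q(h)$. By Jensen's inequality and $PY=Y-g$,
$$\omega\le P(Y^2)-(PY)^2\le P(Y^2)-Y^2+2a|g|.$$
Apply $\sum_tP^t$. The first two terms telescope to $-Y^2\le0$, so $N_Q(\omega)\le2a^2$.

*Change of strategies.* Consider the laws of the rollouts guided by $Q$ and by $Q'$ from the same move. By the chain rule and Lemma 4.2, the divergence of the first law from the second is at most $N_Q(\omega)/\tau^2\le1/8$. By Pinsker's inequality, their total variation distance is at most $1/4$.

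Put $n=N_Q(\omega)$ and $n'=N_{Q'}(\omega)<\infty$. By Markov's inequality, the sum of $\omega$ along the first rollout exceeds $4n$ with probability at most $1/4$. Along the second rollout it therefore does so with probability at most $1/2$. When the partial sum first exceeds $4n$, it is at most $5n$, because $\|\omega\|\le n$. By the Markov property, the rest of the sum has conditional expectation at most $n'$. This holds for every starting move, so $n'\le5n+n'/2$. Hence
$$N_{Q'}(\omega)\le10n\le20a^2 .$$

*New residual.* Using $Y-PY=r+e-Pe$, we obtain
$$BQ'-Q'=(BQ'-BQ-PY)-(e-Pe).$$
By Lemma 4.2, the first bracket is at most $\omega/\tau$ in absolute value. Therefore $\nu(Q')\le20a^2/\tau^2+2D\|e\|/\tau$, which gives the second claim. ∎

**Proof of Corollary 4.4.** For (a), apply Lemma 4.3 with $\xi=c/2$. It gives $\nu(Q')\le20(4.5c)^2+c/2\le c$.

For (b), iterate $Q\mapsto Q^+$ and apply Lemma 4.3 with $\xi=0$. The decrement at least halves in each step. So the iterates converge uniformly to a function within $2c\tau$ of $Q$. Their residuals tend to zero and $B$ is continuous, so the limit is $V$. ∎

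**Proof of Lemma 4.6.** A call at a positive level makes at most $mD$ simulator calls and at most $m(Db^2+1)$ calls at lower levels. By induction, a call at level $\ell$ involves at most $(2mDb^2)^\ell$ calls of either kind. The whole series therefore involves at most $C=(2mDb^2)^{L+1}$ calls.

Give each pair $(\ell,s)$ an independent random seed that drives its $m$ rollouts, including their simulator outcomes. We define $Q_\ell$ by induction on $\ell$. Let $\tilde Q_\ell(s)$ be the average obtained from the seed of $(\ell,s)$ when recursive calls are answered by $Q_{\ell-1}$ and $Q_{\ell^-}$. Call $(\ell,s)$ *bad* if
$$|\tilde Q_\ell(s)-Q_{\ell-1}^+(s)|>c\tau/(4D).$$
Put $Q_\ell(s)=Q_{\ell-1}^+(s)$ for bad pairs and $Q_\ell(s)=\tilde Q_\ell(s)$ otherwise. This sequence is always accurate. If the actual run calls no bad pair, then by induction on the level every call $\mathrm{Est}(\ell,s)$ returns $Q_\ell(s)$.

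The matrices used in defining $\tilde Q_\ell$ have entries in $[-1,2]$. Since $x$ is a regularized best response, $\tau\mathrm{KL}(x\|p)\le(x-p)My\le3$, and likewise for $y$. So each return is at most $3D+2\le4D$ in absolute value. By Hoeffding's inequality, conditionally on all randomness other than its own seed, a pair is bad with probability at most
$$\beta=2\exp\!\Big(-\frac{mc^2\tau_{\min}^2}{512D^4}\Big).$$
Whether the actual run calls $(\ell,s)$ does not depend on the seed of $(\ell,s)$, because this seed is not read before the first such call. Summing over all pairs, the probability of calling a bad pair is at most $C\beta$. Since $\ln C$ grows only logarithmically in $m$, a polynomial $m$ makes $C\beta\le\alpha$. ∎

**Proof of Lemma 4.7.** We prove the first inequality; the second is symmetric. For each inner state $g$, let $y^g$ be player 2's part of the regularized equilibrium of $V(g)$. By (2),
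$$G_V(g)\ge\sigma_1(g)V(g)y^g-\tau\mathrm{KL}(\sigma_1(g)\|p^g).\tag{6}$$
Let $T\in\{1,2,\dots\}$ be an independent geometric time with parameter $\theta$, with $T=\infty$ if $\theta=0$. Starting at $h$, let player 1 use $\sigma_1$. Let player 2 use $y$ for the first $T$ moves and an optimal strategy afterwards.

Put $R=W(s_T)$ if the play has a $T$-th move $s_T$. Otherwise let $R$ be the final utility. Applying (6) and $V=\theta W+(1-\theta)\Phi V$ repeatedly gives
$$G_V(h)\ge\mathbb ER-\tau\operatorname{div}^h(\sigma_1).$$
A $T$-th move exists with probability at most $\min(1,\theta D)$. In that case $R\ge Q^*(s_T)-\delta$. Since player 2 continues optimally, $Q^*(s_T)$ is at least the conditional expectation of the final utility. Hence $\mathbb ER\ge u^h(\sigma_1,br)-\delta\min(1,\theta D)$. ∎

**Proof of Theorem 4.8.** Consider an accurate sequence. For $\lambda=0$, the function $Q_0=0$ has decrement 0. Raising $\lambda$ by $1/L\le c\tau$ leaves $P_Q$ unchanged. It changes the residual at $s$ by at most $c\tau$ times the probability that $s$ ends the game. These probabilities sum in expectation to at most 1 along a rollout, so the decrement grows by at most $c$.

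By Corollary 4.4(a) and induction, $\nu(Q_\ell)\le c$ at every level. The fixed points take values in $[0,1]$, so Corollary 4.4(b) shows that $Q_\ell$ takes values in $[-1,2]$.

Now let $Q=Q_L$ and $r=BQ-Q$, with $\lambda=1$. Let $x$ and $y$ be the strategies given by the regularized equilibria of $Q$. By (2), in every inner state,
$$x^hQ(h)\sigma_2(h)\ge G_Q(h)-\tau\mathrm{KL}(\sigma_2(h)\|q^h)+\tau\mathrm{KL}(\sigma_2(h)\|y^h).$$
The expectation of $G_Q$ after a move $s$ is $Q(s)+r(s)$. Let $\mu'$ and $\mu$ be the laws of the play from the root $h_0$ under $(x,\sigma_2)$ and $(x,y)$. Put $f=|r|/\tau$. Summing along the play and using (4),
$$\begin{aligned}\mathbb E_{\mu'}u&\ge G_Q(h_0)-\tau\operatorname{div}(\sigma_2)+\tau\mathrm{KL}(\mu'\|\mu)-\tau\,\mathbb E_{\mu'}\sum_tf(s_t)\\&\ge G_Q(h_0)-\tau\operatorname{div}(\sigma_2)-\tau\ln\mathbb E_\mu e^{\sum_tf(s_t)}.\end{aligned}$$
Let $\Gamma<\infty$ be the supremum of $\mathbb E\,e^{\sum_t f(s_t)}$ under $(x,y)$ over all starting moves. We have $\|f\|\le N_Q(f)\le c$ and
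$$e^{\sum_tf(s_t)}=1+\sum_t\big(e^{f(s_t)}-1\big)e^{\sum_{t'>t}f(s_{t'})}.$$
Hence $\Gamma\le1+2c\Gamma$, so $\ln\Gamma\le3c$. Corollary 4.4(b) and Lemma 4.7 with $\theta=0$ now give
$$\mathbb E_{\mu'}u\ge u(\sigma_1,br)-\tau\big(\operatorname{div}(\sigma_1)+\operatorname{div}(\sigma_2)+5c\big).$$
A match makes at most $Db^2$ calls at level $L$. By Lemma 4.6 with $\alpha=\tau/2$, it coincides with a match played by $x$ except with probability $\tau/2$. This proves both the guarantee and the cost. ∎

**Proof of Lemma 4.9.** Consider the phase $\delta$. By induction, its fallback $W$ satisfies $\|W-Q^*\|\le\delta$. We have $\tau K=\delta/8$ and $\epsilon/8\le\delta/8$. Apply Lemma 4.7 in each state to the strategies of Definition 2.1. For every $\theta$, the fixed point then satisfies
$$\|\Phi V-Q^*\|\le\delta/4+\delta\min(1,\theta D).\tag{7}$$

We show that each function of the phase has decrement at most $c$ for its own $\theta$. The induction starts with $W$, whose decrement for $\theta=1$ is 0. Suppose that $Q$ has decrement at most $c$ for $\theta$, and let $\theta'=\theta/(1+\rho)$. By Corollary 4.4(b) and (7),
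$$\|\Phi Q-W\|\le2c\tau+5\delta/4+\delta\le3\delta=24K\tau .$$
The kernels of $Q$ for $\theta$ and $\theta'$ are $P=(1-\theta)\Pi$ and $P'=(1-\theta')\Pi$, with the same substochastic $\Pi$. Since $\theta-\theta'=\rho\theta'$, the two residuals satisfy $r'=r+\rho\theta'(\Phi Q-W)$.

Put $f=\sum_tP^t|r|$. Then $\|f\|\le c\tau$ and $|r|=f-Pf=f-P'f+\rho\theta'\,\Pi f$. Thus
$$|r'|\le f-P'f+\rho\theta'(c\tau+24K\tau).$$
Apply $\sum_t(P')^t$, which maps the constant 1 to at most $1/\theta'$. The decrement of $Q$ for $\theta'$ is therefore at most
$$c+\rho(c+24K)\le4c.$$
By Corollary 4.4(a), the next function in the sequence has decrement at most $c$.

It follows from Corollary 4.4(b) and (7) that each function $Q$ of the phase satisfies
$$\|Q-Q^*\|\le2c\tau+\theta\delta+(1-\theta)\big(\delta/4+\delta\min(1,\theta D)\big).$$
This is always at most $2\delta\le1$, so $Q$ takes values in $[-1,2]$. For $\theta\le1/(16D)$ it is at most $\delta/2$. ∎

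**Proof of Theorem 4.10.** The schedule has $L=O(K\log D\log(1/\epsilon))$ levels, and $\tau_{\min}\ge\epsilon/(8K)$. Since $K\le D\ln b$, Lemma 4.6 with $\alpha=\epsilon$ applies with $m=(bD/\epsilon)^{O(1)}$. Together with Lemma 4.9, this proves (a).

For (b), apply (a) with $\epsilon'=\epsilon/(6D)$. If the estimated matrix is within $\epsilon'$ of $Q^*(h)$, its optimal row strategy earns at least $v^h-2\epsilon'$ against every column of $Q^*(h)$. The estimate fails with probability at most $\epsilon'$. So player 1's mixed action, averaged over the search, earns at least
$$v^h-3\epsilon'=v^h-\epsilon/(2D)$$
against every column. By backward induction, his strategy guarantees $v^h-\epsilon/2$ from every state $h$. Symmetrically, player 2 holds the utility to at most $v^h+\epsilon/2$. Hence no deviation gains more than $\epsilon$ in any subgame. ∎

**Proof of Proposition 5.1.** Player 1 has two actions and player 2 has one. The game consists of $d$ blocks of $k$ moves. After each block but the last, it ends with probability $1/2$. All utilities are 0, except that at most one play of full length has utility 1. The value is 0 or $2^{1-d}$.

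It is optimal to follow the winning play while it is reachable, and to follow the prior otherwise. Each move costs at most $\ln2$ nats, and the expected number of moves from any state is at most $2k$. This proves closeness.

The game with winning play $z$ differs from the all-zero game only at the last move of $z$. To distinguish them, an algorithm running on the all-zero game must simulate this move with probability at least $1/2$. There are $2^{kd}$ such moves. ∎

**Proof of Theorem 5.2.** Fix a large integer $J$. Put $w=J^3$, $n=w^2$ and $d=\lceil\log_2J\rceil$. For an integer $X$, let $[X]$ be $X$ truncated to $[-w,w]$. We first work with additive payoffs and rescale them later.

*Construction.* We define random games $\mathcal G_k(\chi)$ of *rank* $k=0,\dots,d$ and *type* $\chi\in\{\pm1\}$. We will see that the value of $\mathcal G_k(\chi)$ is a deterministic number $\mu_k+\chi\delta_k$ with $\delta_k>0$. The game $\mathcal G_0(\chi)$ is a terminal state with payoff $\chi$, so $\mu_0=0$ and $\delta_0=1$.

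For $k\ge1$, the game $\mathcal G_k(\chi)$ starts with a counter $X=0$ and has $n$ rounds. A round in state $h$ proceeds as follows.

- The players choose $i,j\in\{\pm1\}$. Player 1 receives $\beta_k\,ij$, where $\beta_k=\delta_{k-1}/8$.
- Chance draws a uniform sign $e$.
- The counter changes by $\zeta_h\,i$ if $ij=-\chi$, and by $\zeta_{h,i}\,e$ otherwise.

The $\zeta$'s are independent uniform signs, fixed when the game is built.

After the $n$ rounds there is one move without choices. With probability $1/2$ it ends the game. Otherwise it leads to one of $8w$ subgames, chosen uniformly. Exactly $4w+2[X]$ of these, in uniformly random positions, are independent copies of $\mathcal G_{k-1}(+1)$. The rest are independent copies of $\mathcal G_{k-1}(-1)$.

States are named by their histories. The signs $\zeta$, the counters and the types are not displayed.

*Optimal strategies.* Fix $k$ and write $\beta=\beta_k$. We show by backward induction that the value of the payoffs still to come after $t$ rounds is a function $f_t(X)$ with Lipschitz constant $a=\delta_{k-1}/(4w)$. Note that $\beta=aw/2$. The claim holds for
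$$f_n(X)=\mu_{k-1}/2+a[X].$$
For $t<n$, put
$$\bar f=\frac{f_{t+1}(X+1)+f_{t+1}(X-1)}2,\qquad g=g_t(X)=\frac{f_{t+1}(X+1)-f_{t+1}(X-1)}2 .$$
The matrix game in state $h$ has entries
$$\bar f+\beta ij+\tfrac12\zeta_hg\,(i-\chi j).$$
Consider the mixed actions with means $\chi\zeta_hg/(2\beta)$ for $i$ and $-\zeta_hg/(2\beta)$ for $j$. These means are at most $a/(2\beta)=1/w$ in absolute value. Each of the two mixed actions makes the other player indifferent, so both are optimal, and
$$f_t(X)=\bar f+\chi g^2/(4\beta).\tag{8}$$
This does not depend on $\zeta_h$. Each entry of the matrix is a constant plus $f_{t+1}(X\pm1)$ or $\bar f$, so $f_t$ is again $a$-Lipschitz.

A sign with mean $\kappa$ has divergence at most $\kappa^2$ from a uniform sign. So optimal play spends at most $n/w^2=1$ nat in each rank. The next rank is reached with probability $1/2$. Hence the uniform prior is $(2,0)$-close.

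*The values of the two types.* Let $S_t$ be a simple random walk from 0, and put $U=\sum_{t<n}g_t(S_t)^2\le na^2$. By (8),
$$f_n(S_n)-f_0(0)=\sum_{t<n}g_t(S_t)(S_{t+1}-S_t)-\frac{\chi U}{4\beta}.$$
Taking expectations gives $f_0(0)=\mu_{k-1}/2+\chi\,\mathbb EU/(4\beta)$.

The martingale sum has variance $\mathbb EU$, and $\mathbb EU^2\le na^2\,\mathbb EU$. So the standard deviation of $f_n(S_n)$ is at most $\frac32\sqrt{\mathbb EU}$. On the other hand,
$$\operatorname{Var}f_n(S_n)=a^2\,\mathbb E\min(S_n^2,n)\ge a^2\,\mathbb E\Big[S_n^2-\frac{S_n^4}{4n}\Big]\ge\frac{na^2}4 .$$
Thus $na^2/9\le\mathbb EU\le na^2$ for both types, which gives
$$\delta_{k-1}/72\le\delta_k\le\delta_{k-1}/8 .$$

The total payoff in $\mathcal G_d$ is at most $1+n\sum_k\beta_k\le1+n/7\le n$ in absolute value. We define the utility as $1/2$ plus the total payoff divided by $2n$. The depth is $D=d(n+1)$, and the values of the two types differ by at least $72^{-d}/n$. An estimate with accuracy $\epsilon=72^{-d}/(3n)$ therefore determines the type. Both $D$ and $1/\epsilon$ are $J^{\Theta(1)}$.

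*A few subgames reveal little.* In a game of rank $k$, fix at most $J$ of its subgames of rank $k-1$, and fix a type for each. Let $\pi_\chi$ be the probability that they have these types in $\mathcal G_k(\chi)$. We claim that
$$e^{-4/J}\le\pi_{+1}/\pi_{-1}\le e^{4/J}.\tag{9}$$

The paths through the $n$ rounds that lead to these subgames form a tree with fewer than $J$ branching states. At every other state of this tree only one increment of the counter matters. For either type, this increment is an independent uniform sign. Couple the two types so that these increments agree. The final counters then differ by at most $2J$ on every path.

Given the counters, the types are sampled without replacement. Their probability is a product of at most $J$ fractions whose denominators do not depend on the counters. Each numerator is at least $2w-J\ge w$, and under the coupling it differs between the two types by at most $4J$. So the ratio of the two products is at most $(1+4J/w)^J\le e^{4/J}$ in either direction. Taking expectations proves (9).

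*Composition.* We use a simulation argument in the style of [24]. The tree, the transition probabilities and the stakes $\beta_k$ are the same in all games of the family. A simulator call can therefore reveal only the type of one game of rank 0.

Consider an algorithm that queries types of games of rank $k-1$, each at most once. We turn it into an algorithm that queries only types of games of rank $k$.

Treat each game of rank $k$ separately. Given its type $\chi$ and the earlier answers inside it, the next answer inside it has a known law. For the first $J$ queries, (9) shows that the laws for $\chi=+1$ and $\chi=-1$ agree up to a factor $e^{8/J}$. Their pointwise minimum thus has mass at least $1-8/J$.

We sample from this common part without knowing $\chi$. With the remaining probability we query $\chi$ and sample from the rest of the correct law. We also query $\chi$ if query number $J+1$ arrives. Once $\chi$ is known, we use the correct law directly.

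Games of rank $k$ are independent given their types, so all answers have the correct joint law. Suppose a game receives $q$ queries in expectation. Then its own type is queried with probability at most $8q/J+q/J$. The transformation therefore preserves the law of the output and multiplies the expected number of queries by at most $9/J$.

Start with an algorithm of expected cost at most $C$ and apply the transformation $d$ times. The resulting algorithm has the type of the whole game as its only input, and reads it with probability at most $(9/J)^dC$. It identifies either type with probability at least $3/4$, so it must read the type with probability at least $1/2$. Hence
$$C\ge\tfrac12(J/9)^d=\exp\big(\Omega(\log^2J)\big)=\exp\big(\Omega(\log^2(D/\epsilon))\big).\qquad∎$$
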